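# A short proof of Lawton's theorem on Bohr almost periodic sets of toral type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lawton proved that the toral compactification of a uniformly discrete Bohr almost periodic set of toral type is a union of tori transverse to the natural foliation, and that their homotopy classes determine the density of the set. We give a short elementary proof. Applying the hypothesis to the test function $f(x)=x$, cut off outside a small ball, gives an explicit retraction onto the compactification. Iterating this retraction produces the tori. The density is then read off from a labelling of the points by integer vectors.

## 1. The theorem

### Setting

Let $\Lambda\subset\mathbb R^n$ be nonempty and uniformly discrete, and put $\mu=\sum_{\lambda\in\Lambda}\delta_\lambda$. Write $B_R$ for the open ball of radius $R$ about $0$ in $\mathbb R^n$.

The set $\Lambda$ is *Bohr almost periodic* if $\mu*f$ is a Bohr almost periodic function for every $f\in C_c(\mathbb R^n)$. Its *spectrum* is then the set of $y\in\mathbb R^n$ at which
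$$\widehat\mu(y)=\lim_{R\to\infty}\frac1{\operatorname{vol}B_R}\sum_{\lambda\in\Lambda\cap B_R}e^{-2\pi i\,y\cdot\lambda}$$
is nonzero. It is *of toral type* if the spectrum lies in $M^T\mathbb Z^m$ for some real $m\times n$ matrix $M$ whose rows are linearly independent over $\mathbb Q$. Equivalently, the group generated by the spectrum is finitely generated.

Fix any such $M$. Let $\rho:\mathbb R^m\to\mathbb T^m=\mathbb R^m/\mathbb Z^m$ be the quotient map, and put
$$\psi=\rho\circ M,\qquad K=\overline{\psi(\Lambda)},\qquad H=\rho^{-1}(K)=\overline{M\Lambda+\mathbb Z^m}.$$
Let $V=M\mathbb R^n$ and $U=V^\perp$, and let $P:\mathbb R^m\to U$ be the orthogonal projection. By Kronecker's theorem, $V+\mathbb Z^m$ is dense in $\mathbb R^m$. The cosets of $\psi(\mathbb R^n)$ are the leaves of a foliation of $\mathbb T^m$.

For a subgroup $S\subset\mathbb Z^m$, put
$$S_1=\mathbb Z^m\cap\operatorname{span}_{\mathbb R}S,\qquad S^\perp=\{k\in\mathbb Z^m: k\cdot s=0\text{ for all }s\in S\}.$$

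**Theorem** (Lawton [L, Theorems 3–5]). *Let $\Lambda$ be a nonempty, uniformly discrete, Bohr almost periodic set of toral type. Then $M$ is injective, $\Lambda=\psi^{-1}(K)$, and the following hold.*

**(a)** *Every connected component of $H$ is the graph of a continuous map $U\to V$. The set $K$ is transverse to the foliation: $(z,x)\mapsto z+\psi(x)$ is a homeomorphism of $K\times B_r$ onto an open subset of $\mathbb T^m$ for some $r>0$.*

**(b)** *$K$ has finitely many components. Each component $K_c$ is homeomorphic to $\mathbb T^{m-n}$. Its inclusion in $\mathbb T^m$ maps $\pi_1(K_c)$ isomorphically onto a subgroup $S$ of $\pi_1(\mathbb T^m)=\mathbb Z^m$ of rank $m-n$.*

**(c)** *Let the columns of $E\in\mathbb Z^{m\times n}$ be a basis of $S^\perp$. Then $\Lambda_c=\psi^{-1}(K_c)$ has density*
$$|S_1/S|\;|\det E^TM|.$$
*The density of $\Lambda$ is the sum of these numbers over the components of $K$.*

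In [L] the group $E\mathbb Z^n$ is described both as an annihilator and as a complement of $S_1$. The two descriptions can differ, as they do for $S=\mathbb Z(1,-1)$. The annihilator is the one used in the proof there, and it is the one meant in (c). The normalization $M^TM=I$ made in [L] is not needed.

### Previous work

The only proof of this theorem that I know of is the original one. Lawton and Tsikh [LT] quote the result from [L] in their study of Fourier quasicrystals. Its hypotheses are now known to hold for all uniformly discrete crystalline measures with unit weights, by Alon and Kummer [AK, Theorem 3.1]; see also Wei [W, Theorem 3.1]. Favorov and Kolbasina [FK] relate almost periodic sets to bounded perturbations of lattices. Almost periodic modulations of lattices and their torus parametrizations are studied in [LLRSS]. None of these results is used below.

### What is new

The contribution is the proof, which replaces three parts of Lawton's argument.

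1. **The retraction onto $H$.** Lawton splits $\mathbb Z^m$ according to the kernel of $\psi$ and defines a Voronoi nearest-point map on a dense family of leaves. He proves it uniformly continuous by modulus-of-continuity estimates, extends it, and checks that the extension preserves leaves [L, Lemmas 3 and 5–8]. Here the retraction is the formula $z\mapsto z-MF(z)$, where $F$ is supplied by the hypothesis. It is visibly continuous and leaf-preserving, so none of those steps is needed.

2. **The global graphs.** Lawton constructs local graphs and states that they extend to all of $U$ [L, Theorem 3]. Here one recursion constructs the global graph directly, without any appeal to manifolds or lifting theorems.

3. **The density.** Lawton deforms $K_c$ onto a subtorus, follows the resulting family of point sets with their multiplicities, and uses Pontryagin duality [L, Lemma 9 through Theorem 5]. Here $\Lambda_c$ is labelled by $\mathbb Z^m/S$, and one inequality places it at bounded distance from a lattice with multiplicity. This also gives a uniform error term.

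The tent function in Step 1 and the stabilizer argument in Step 3 are Lawton's. The latter is also familiar from the Liouville–Arnold theorem. Step 2 is an explicit form of the usual continuation argument.

### The hypothesis in the form we use

As in [L], the starting point is the classical description of quasiperiodic functions:

> **(Q)** For every $f\in C_c(\mathbb R^n)$ there is a continuous $\mathbb Z^m$-periodic function $F$ on $\mathbb R^m$ such that $F(My)=\sum_{\lambda\in\Lambda}f(y-\lambda)$ for all $y\in\mathbb R^n$.

We recall the reason. Termwise integration shows that the Fourier–Bohr coefficient of $\mu*f$ at $y$ is $\widehat f(y)\widehat\mu(y)$, so the spectrum of $\mu*f$ lies in $M^T\mathbb Z^m$. Bohr's approximation theorem [B, vN] says that an almost periodic function is a uniform limit of trigonometric polynomials with frequencies in its spectrum. Hence $\mu*f=\lim p_j\circ M$ uniformly, where the $p_j$ are $\mathbb Z^m$-periodic trigonometric polynomials. Since $V+\mathbb Z^m$ is dense, the $p_j$ converge uniformly on $\mathbb R^m$. Their limit is $F$, which is real if $f$ is.

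## 2. The proof

### Step 1. A retraction onto $H$

Choose $r>0$ such that distinct points of $\Lambda$ are at least $3r$ apart. Take a continuous $f:\mathbb R^n\to\mathbb R^n$ with $f(x)=x$ for $|x|\le r$ and $f(x)=0$ for $|x|\ge2r$. Let $g(x)=\max(0,r-|x|)$.

Apply (Q) to the coordinates of $f$ and to $g$. This gives continuous periodic maps $F:\mathbb R^m\to\mathbb R^n$ and $G:\mathbb R^m\to\mathbb R$, with $G(My)=\max(0,r-\operatorname{dist}(y,\Lambda))$. We claim that
$$F(h+Mx)=x\quad\text{and}\quad G(h)=r\qquad\text{for }h\in H,\ |x|\le r,\tag{1}$$
$$\Phi(z):=z-MF(z)\in H\qquad\text{whenever }G(z)>0.\tag{2}$$

By construction, (1) holds for $h\in M\Lambda+\mathbb Z^m$, and these points are dense in $H$. For (2), suppose first that $z\in V+\mathbb Z^m$. Then $G(z)>0$ gives $z=M(\lambda+x)+k$ with $\lambda\in\Lambda$, $|x|<r$ and $k\in\mathbb Z^m$, so $\Phi(z)=M\lambda+k\in H$. Such points $z$ are dense in the open set $\{G>0\}$ and $H$ is closed, so (2) follows.

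By (1), $F$ vanishes on $H$. Hence $\Phi$ fixes $H$ pointwise, and
$$h\in H,\quad h+Mx\in H,\quad |x|\le r\quad\Longrightarrow\quad x=0.\tag{3}$$
In particular $M$ is injective. Also $\psi^{-1}(K)=\Lambda$, because $G(My)=r$ only for $y\in\Lambda$.

### Step 2. The components of $H$ are graphs

Since $G$ is uniformly continuous and equals $r$ on $H$, there is $\delta>0$ such that $G(h+w)>0$ whenever $h\in H$ and $|w|\le\delta$.

Fix $h\in H$. We construct a continuous map $\sigma:U\to H$ with $P\sigma(u)=u$ and $\sigma(Ph)=h$. Let $U_j\subset U$ be the closed ball of radius $j\delta$ about $Ph$, so that $\sigma$ is already given on $U_0$. Suppose it has been constructed on $U_j$. For $u\in U_{j+1}$, let $u'$ be the point of $U_j$ nearest to $u$, and set
$$\sigma(u)=\Phi\big(\sigma(u')+u-u'\big).$$
This is continuous in $u$. It lies in $H$ by (2), since $|u-u'|\le\delta$. It projects to $u$, since $P\Phi=P$. It agrees with the old map on $U_j$, since $\Phi$ fixes $H$. By induction we obtain $\sigma$ on all of $U$.

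The graph $\Sigma=\sigma(U)$ is closed and connected. It is also open in $H$, because by (3) the open set
$$\Sigma+MB_r=\{z\in\mathbb R^m: z-\sigma(Pz)\in MB_r\}$$
meets $H$ only in $\Sigma$. So $\Sigma$ is the component of $H$ containing $h$.

Taking the union over all components shows that $H+MB_r$ is open, and hence so is $K+\psi(B_r)$. Regard $F$ as a function on $\mathbb T^m$. By (1), the map $(z,x)\mapsto z+\psi(x)$ from $K\times B_r$ onto this open set has the continuous inverse $w\mapsto\big(w-\psi(F(w)),F(w)\big)$. This proves (a).

### Step 3. The components of $K$ are tori

Translation by $\mathbb Z^m$ permutes the components of $H$, so their images under $\rho$ are equal or disjoint. These images are connected, and they are open in $K$ because $\rho:H\to K$ is an open map. They are therefore the components of the compact set $K$, and there are finitely many of them.

Fix one, $K_c=\rho(\Sigma)$, and let
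$$S=\{s\in\mathbb Z^m:\Sigma+s=\Sigma\}.$$
The fibres of the open map $\rho:\Sigma\to K_c$ are the $S$-orbits. The homeomorphism $P:\Sigma\to U$ turns translation by $s\in S$ into translation by $Ps$. Hence
$$K_c\cong\Sigma/S\cong U/PS.$$

The same homeomorphism maps the discrete set $h+S$ bijectively onto $Ph+PS$. So $P$ is injective on $S$, and $PS$ is discrete. Since $U/PS$ is compact, $PS$ is a lattice of full rank in $U$. Thus $K_c\cong\mathbb T^{m-n}$, the group $S$ has rank $m-n$, and
$$\mathbb R^m=V\oplus W,\qquad\text{where }W=\operatorname{span}_{\mathbb R}S.\tag{4}$$

The elements of $\pi_1(K_c)\cong PS$ are represented by the loops $t\mapsto\rho(\sigma(tPs))$, $0\le t\le1$, for $s\in S$. Such a loop lifts to a path from $\sigma(0)$ to $\sigma(Ps)=\sigma(0)+s$, so its class in $\pi_1(\mathbb T^m)$ is $s$. This proves (b).

### Step 4. The density

The set $\rho^{-1}(K_c)$ is the disjoint union of the graphs $\Sigma+k$, for $k\in\mathbb Z^m/S$. Each of them meets $V=\ker P$ in exactly one point, which we write as $M\lambda_k$. So $k\mapsto\lambda_k$ is a bijection from $\mathbb Z^m/S$ onto $\Lambda_c$.

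The group $\mathbb Z^m/S_1$ is free of rank $n$, and the columns of $E$ are a basis of $S^\perp=\operatorname{Hom}(\mathbb Z^m/S_1,\mathbb Z)$. So $E^T$ maps $\mathbb Z^m$ onto $\mathbb Z^n$ with kernel $S_1$, and its kernel in $\mathbb R^m$ is $W$. By (4), $E^TM$ is invertible. Put
$$L=(E^TM)^{-1}E^T,\qquad\text{so that}\quad LM=I,\quad LS=0.$$

Since $LS=0$ and $\Sigma/S$ is compact, there is a constant $C$ with $|Lz|\le C$ for all $z\in\Sigma$. Taking $z=M\lambda_k-k$ gives
$$|\lambda_k-Lk|\le C.\tag{5}$$

As $k$ runs through $\mathbb Z^m/S$, the point $Lk$ runs through the lattice $(E^TM)^{-1}\mathbb Z^n$, taking each value exactly $q=|S_1/S|$ times. This lattice has density $|\det E^TM|$. By (5), the number of points of $\Lambda_c$ in a ball of radius $R>C$ lies between $q$ times the lattice point counts in the concentric balls of radii $R-C$ and $R+C$. Therefore, as $R\to\infty$,
$$\#\big(\Lambda_c\cap(a+B_R)\big)=q\,|\det E^TM|\operatorname{vol}B_R+O(R^{n-1}),$$
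uniformly in $a\in\mathbb R^n$. Finally, $\Lambda=\psi^{-1}(K)$ is the disjoint union of the finitely many sets $\Lambda_c$. This proves (c). ∎

## 3. Two complements

Lawton makes two further assertions alongside his numbered theorems. Neither is needed above, and both have short proofs.

**The homotopy to a subtorus.** For $0\le t\le1$, the map $z\mapsto z-tMLz$ moves points parallel to $V$ and commutes with translation by $S$. It carries $\Sigma$ homeomorphically onto another graph over $U$, and for $t=1$ that graph is $W$. So the inclusion $K_c\to\mathbb T^m$ is homotopic, along the leaves, to the $q$-fold covering
$$K_c\cong W/S\longrightarrow W/S_1=\rho(W)$$
of a subtorus.

**The spectrum is determined by a measure on $K$.** The positive measures
$$\kappa_R=\frac1{\operatorname{vol}B_R}\sum_{\lambda\in\Lambda\cap B_R}\delta_{\psi(\lambda)}$$
are supported on $K$. By the definition of $\widehat\mu$, we have $\widehat{\kappa_R}(k)\to\widehat\mu(M^Tk)$ for every $k\in\mathbb Z^m$, and the case $k=0$ bounds their masses. Trigonometric polynomials are dense in $C(\mathbb T^m)$, so $\kappa_R$ converges weakly to a positive measure $\kappa$ on $K$ with $\widehat\kappa(k)=\widehat\mu(M^Tk)$.
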